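\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\symn}{\mathrm{Sym}_0(d)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sop}{\mathsf{S}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Strict physicality for arbitrary flow alignment]{Strict Physicality and Partial Regularity for a Navier-Stokes Q-tensor System with Singular Potential and Arbitrary Flow Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

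\begin{document}

\begin{abstract}
We consider the Beris-Edwards model of nematic flow with the singular potential of \textsc{Ball and Majumdar}. Strict physicality of its weak solutions has been known only in the co-rotational case $\xi=0$. We prove it at almost every time for every $\xi\in\R$ and every weak solution, with an explicit estimate. In dimension 2, weak solutions are smooth and uniformly strictly physical away from the initial time. In dimension 3, suitable weak solutions exist, and are smooth in space and strictly physical off a closed set of zero one-dimensional parabolic Hausdorff measure. If $\xi\neq0$ and forces in the energy class are allowed, strict physicality can fail in dimension 3 on a set of times of dimension $1/2$, and this dimension is optimal.
\end{abstract}

\maketitle

This article concerns the following model of \textsc{Beris and Edwards} \cite{BE} type, posed on a flat torus $\T^d$ with $d=2$ or $3$:
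\[
\text{(S)}\quad\left\{
\begin{aligned}
&\partial_tQ+(u\cdot\nabla)Q=\Sop(Q)\nabla u+\Gamma H,\qquad H:=L\Delta Q-\theta\psi'(Q)+\kappa Q,\\
&\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u-\dv\big(\Sop(Q)^*H+L\nabla Q\odot\nabla Q\big),\\
&\dv u=0.
\end{aligned}\right.
\]
The constants $\Gamma,L,\theta,\kappa,\nu$ are positive, and $\psi$ is a convex potential which is finite only on tensors with physical eigenvalues. The linear map $\Sop(Q)$, defined in Section \ref{models}, contains a flow alignment parameter $\xi\in\R$. When $\xi=0$ the fluid only rotates $Q$. Otherwise it also stretches $Q$, and can drive its eigenvalues towards the ends of the physical interval. Our aim is to show that they nevertheless stay away from those ends.

Section \ref{motivation} describes the constraint and earlier work on it. The results are stated in Section \ref{results}.

\section{Motivation: Flow Alignment and Physical Constraints}\label{motivation}

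\subsection{The Eigenvalue Constraint}
Let $\symn$ be the space of symmetric traceless $d\times d$ matrices, with the Frobenius inner product. For $Q\in\symn$ put
\[
M:=Q+\tfrac1dI,\qquad m(Q):=\text{the least eigenvalue of }M,\qquad \Qs:=\{Q\in\symn:m(Q)>0\}.
\]
The elements of $\Qs$ are the \emph{physical} tensors, for which $M$ is the matrix of second moments of a probability density on $\mathbb S^{d-1}$. They satisfy $|Q|\le|M|\le1$. For a time-dependent field we write
\[
\delta(t):=\operatorname*{ess\,inf}_{x\in\T^d}m(Q(x,t)).
\]
Since $\tr M=1$, the eigenvalues of $Q(\cdot,t)$ lie in $[\delta(t)-1/d,\,1-1/d-\delta(t)]$. The field is \emph{strictly physical} at time $t$ if $\delta(t)>0$. In that case $\psi(Q(\cdot,t))\in L^\infty$.

\subsection{The Singular Potential}
Gradients of functions on $\Qs$ are denoted by a prime and taken within $\symn$, so they are traceless. We assume that $\psi=\infty$ outside $\Qs$, and that on $\Qs$:
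\begin{itemize}
\item[\textbf{(P1)}] $\psi$ is smooth;
\item[\textbf{(P2)}] $\psi$ is bounded below;
\item[\textbf{(P3)}] $\psi$ blows up logarithmically, in the sense that $(Km)^{-1}-K\le|\psi'|\le Km^{-1}$ for some $K\geq1$;
\item[\textbf{(P4)}] $\psi$ is convex;
\item[\textbf{(P5)}] $\psi(RQR^T)=\psi(Q)$ for all $R\in\mathrm{SO}(d)$.
\end{itemize}
This is the list in \textsc{Wilkinson} \cite{W}, except that we have given a quantitative meaning to (P3). The main example is the potential of \textsc{Ball and Majumdar} \cite{BM}, the least value of $\int_{\mathbb S^{d-1}}\rho\log\rho$ over probability densities with second moment $M$.

\begin{prop}
The Ball-Majumdar potential satisfies \textup{(P1)--(P5)}.
\end{prop}
\begin{proof}
For all but (P3) see \cite{BM,F1,F2,W}. It is also known that if $M=\diag(m_i)$, the minimising density is proportional to $\exp(\sum\mu_i\omega_i^2)$ with $\sum\mu_i=0$, and $\psi'(Q)=\diag(\mu_i)$; see for instance \cite{LX}. Property (P3) is due to \textsc{Lu, Xu and Zhang} \cite{LXZ} when $d=3$. Here is a short proof for both dimensions.

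Let $\mu_1$ be the largest multiplier, and put $a_j=\mu_1-\mu_j$ and $q=\sum a_j\omega_j^2$. Then $\rho\propto e^{-q}$ and $|\psi'|$ is comparable to $\max a_j$. Integrating $(\omega_1\partial_j-\omega_j\partial_1)(\omega_1\omega_j\rho)$ over the sphere gives
\[
m_1-m_j=2a_j\int\omega_1^2\omega_j^2\rho\ \in\ [0,2a_jm_j].
\]
Hence $1/d\le m_1\le(1+2a_j)m_j$, which gives the lower bound.

For the upper bound write $\omega=(\cos\alpha,\sigma\sin\alpha)$, so that $q=s(\sigma)\sin^2\alpha$ with $s\ge0$. The integral $\int_0^\pi e^{-s\sin^2\alpha}\sin^{d-2}\alpha\,d\alpha$ is comparable to $(1+s)^{-(d-1)/2}$. Therefore
\[
\sum a_jm_j=\int q\rho\le\int e^{-q/2}\Big/\int e^{-q}\le C.\qedhere
\]
\end{proof}

\subsection{Earlier Work and the Problem}
For $\xi=0$, \textsc{Wilkinson} \cite{W} constructed global weak solutions of (S) which are strictly physical at almost every positive time, and proved higher regularity in dimension 2 for more regular data. \textsc{Du, Hu and Wang} \cite{DHW} proved a partial regularity theorem of \textsc{Caffarelli, Kohn and Nirenberg} \cite{CKN} type in dimension 3, again for $\xi=0$. To our knowledge these are the strongest results on strict physicality for (S).

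Weak solutions of non-isothermal versions of (S) were constructed by \textsc{Feireisl et al.} \cite{F1,F2}. With a polynomial potential and arbitrary $\xi$, global strong solutions in dimension 2 are due to \textsc{Cavaterra et al.} \cite{CRWX}, but the eigenvalue constraint is then not preserved (\textsc{Wu, Xu and Zarnescu} \cite{WXZ}). For a director model with stretching, \textsc{Du and Wang} \cite{DW} bound the parabolic dimension of the singular set by $15/7$. \textsc{Liu and Xu} \cite{LX} study the contact set of an anisotropic gradient flow without fluid.

The argument of \cite{W} derives a parabolic inequality for $\psi(Q)$. As explained there, when $\xi\ne0$ it produces a source quadratic in $\nabla u$, which the energy does not control well enough. This leaves the following question.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}\centering
Are finite-energy weak solutions of (S) strictly physical at positive times when $\xi\ne0$?
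\end{minipage}}
\medskip

Our starting point is that the stretching term is tangent to $\partial\Qs$. As a result, the function $\log\tr M^{-1}$ satisfies a parabolic inequality whose source is \emph{linear} in $\nabla u$, and which has an exponential absorption term. The idea of combining such an inequality with a drift-independent smoothing estimate comes from \cite{W}. Logarithmic functionals of a conformation tensor are also familiar in viscoelasticity, for example from \textsc{Hu and Leli\`evre} \cite{HL}.

\section{The Class of Models}\label{models}
We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$, and sum over repeated indices. The symmetric and antisymmetric parts of $X\in\R^{d\times d}$ are $X^s$ and $X^a$, and $D:=(\nabla u)^s$. Define $\Sop(Q):\R^{d\times d}\to\symn$ by
\[
\Sop(Q)X:=AM+MA^T-2(A:M)M,\qquad A:=X^a+\xi X^s .
\]
Its adjoint is
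\[
\Sop(Q)^*H=HM-MH+\xi(HM+MH)-2\xi(Q:H)M .
\]
Thus $\Sop(Q)\nabla u$ is the term $S(Q,\nabla u)$ of \cite{W}, and the stress $\tau+\sigma$ of that paper equals $-\Theta$, where
\[
\Theta:=\Sop(Q)^*H+L\nabla Q\odot\nabla Q .
\]
We also set $g(Q):=\kappa Q-\theta\psi'(Q)$ and
\[
\mathcal F(Q):=\int_{\T^d}\Big(\frac L2|\nabla Q|^2+\theta\psi(Q)-\frac\kappa2|Q|^2\Big),\qquad
\mathcal E(Q,u):=\mathcal F(Q)+\frac12\|u\|_2^2 .
\]

\begin{defn}
A pair $(Q,u)$ is \emph{admissible} on $(0,T)$ if it satisfies the first and third equations of (S), $Q\in\Qs$ almost everywhere, and
\[
Q\in L^\infty_tH^1_x\cap L^2_tH^2_x,\qquad u\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad \psi'(Q)\in L^2_tL^2_x .
\]
A \emph{weak solution} is admissible on every $(0,T)$ and also satisfies the second equation in distributions, with $p$ of mean zero. It is \emph{suitable} if it obeys the energy inequalities \eqref{gei} and \eqref{lei} below.
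\end{defn}

An admissible pair has $\partial_tQ\in L^2_tL^{3/2}_x$, and so $Q\in C([0,T];L^2)$. For a weak solution, $u$ is weakly continuous in $L^2$. We always use these representatives, so the initial data and $\delta(t)$ are defined without ambiguity.

A point of $\T^d\times(0,\infty)$ is \emph{regular} if, on some neighbourhood, $m(Q)$ is bounded away from zero and $Q,u$ have continuous spatial derivatives of all orders. The remaining points form the relatively closed set $\Sigma$.

\subsection{Statement of Main Results}\label{results}
\begin{thm}\label{A}
Let $d\in\{2,3\}$ and $\xi\in\R$.
\begin{enumerate}
\item For all $(Q_0,u_0)\in H^1\times L^2_{\mathrm{div}}$ with $\mathcal E(Q_0,u_0)<\infty$, system \textup{(S)} has a global suitable weak solution.
\item Every admissible pair on $(0,T)$, and in particular every weak solution, satisfies
\begin{equation}\label{main}
\delta(t)\ge c\sqrt s\,\exp\Big(-C|\xi|\int_{t-s}^t\frac{\|D(t')\|_2}{(t-t')^{d/4}}\,dt'\Big)
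\end{equation}
for all $0<t\le T$ and $0<s\le\min\{1,t\}$. The constants $c,C>0$ depend only on the torus and on $\Gamma,L,\theta,\kappa,K$. Consequently $1/\delta\in L^{4-d}(t_0,T)$ for every $t_0>0$, and $Q(\cdot,t)$ is strictly physical outside a set of times of Hausdorff dimension at most $(d-2)/2$.
\end{enumerate}
\end{thm}

Even for $\xi=0$ this sharpens the bound in \cite{W}. It gives $\delta(t)\ge c\min\{1,\sqrt t\}$ for all $t$, with $c$ independent of the data. The rate $\sqrt t$ is optimal, since spatially constant solutions satisfy $\delta(t)^2\le\delta(0)^2+Ct$ by (P3).

\begin{thm}\label{B}
Let $\xi\in\R$, and let the initial data have finite energy.
\begin{enumerate}
\item If $d=2$, every weak solution is smooth on $\T^2\times(0,\infty)$, and $\inf_{t\ge t_0}\delta(t)>0$ for every $t_0>0$.
\item If $d=3$, then for every suitable weak solution $\Sigma$ has zero one-dimensional parabolic Hausdorff measure. Its projection $\mathcal T$ onto the time axis is bounded and closed in $(0,\infty)$, and $\mathcal H^{1/2}(\mathcal T)=0$. The solution is smooth and strictly physical at all positive times outside $\mathcal T$, and $\inf_{t\ge T_*}\delta(t)>0$ for some $T_*<\infty$.
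\end{enumerate}
\end{thm}

Part (2) of Theorem \ref{A} does not use the momentum equation, so it holds in the presence of any force. In that generality the exceptional times in dimension 3 do occur.

\begin{thm}\label{C}
Let $d=3$ and $\xi\ne0$, and let $\mathcal K\subset(0,T)$ be compact with $\mathcal H^{1/2}(\mathcal K)=0$. There is $f\in L^2(0,T;H^{-1})$ such that \textup{(S)}, with $f$ added to the momentum equation, has a weak solution on $(0,T)$ with zero initial data and $\delta(t)=0$ for every $t\in\mathcal K$.
\end{thm}

\begin{rem}
The set $\mathcal K$ may have dimension $1/2$, so the dimension in Theorem \ref{A} is optimal. We do not decide whether an \emph{unforced} solution with $d=3$ and $\xi\neq0$ can have $\delta(t)=0$ at some $t>0$. For a suitable solution this can only happen at a singular time, and by Theorem \ref{C} it cannot be excluded using only the $Q$-equation and the energy class of $u$.
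\end{rem}

\subsection{An Auxiliary Potential}
For $Q\in\Qs$ define
\[
w(Q):=\log\tr M^{-1},\qquad\text{so that}\qquad w>0,\quad m^{-1}\le e^w\le d\,m^{-1},
\]
and put $w=\infty$ outside $\Qs$.

\begin{lem}\label{alg}
The function $w$ is convex, and $|w'|\le Ce^w$. There are $c_0,C_0>0$ such that, for all $Q\in\Qs$ and $X\in\R^{d\times d}$,
\[
|w'(Q):\Sop(Q)X|\le4|\xi||X^s|,\qquad \Gamma\,w'(Q):g(Q)\le C_0-c_0e^{2w(Q)} .
\]
\end{lem}
\begin{proof}
Let $Y\in\symn$ and $F(s)=\tr(M+sY)^{-1}$. Then
\[
F'(0)=-M^{-1/2}:(M^{-1/2}YM^{-1}),\qquad F''(0)=2|M^{-1/2}YM^{-1}|^2 .
\]
Hence $(F')^2\le FF''/2$, and $\log F$ is convex. Moreover $w'$ is the traceless part of $-M^{-2}/\tr M^{-1}$. This gives the bound on $|w'|$ and the identity
\[
w'(Q):\Sop(Q)X=2A:\Big(M-\frac{M^{-1}}{\tr M^{-1}}\Big)=2\xi X^s:\Big(M-\frac{M^{-1}}{\tr M^{-1}}\Big).
\]
Both matrices in the last bracket have norm at most 1, which proves the first inequality.

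For the second we may take $M=\diag(m_i)$. Both $w$ and $\psi$ are invariant under $\mathrm O(d)$, since its orbits in $\symn$ are those of $\mathrm{SO}(d)$. Invariance under coordinate reflections shows that $w'=\diag(\alpha_i)$ and $\psi'=\diag(\beta_i)$. Compare $Q$ with the tensor obtained by exchanging two of its entries. Symmetry and monotonicity of the gradients show that $(\alpha_i)$ and $(\beta_i)$ are both ordered in the same way as $(m_i)$. As they have sum zero,
\[
w':\psi'=\frac1d\sum_{i<j}(\alpha_i-\alpha_j)(\beta_i-\beta_j)\ge\frac1d(\max\alpha_i-\min\alpha_i)(\max\beta_i-\min\beta_i).
\]
The first bracket is at least $(dm)^{-1}-dm$, and the second is at least $|\psi'|/\sqrt d$. By (P3), $w':\psi'\ge cm^{-2}-C$. The remaining term $\kappa w':Q$ is $O(m^{-1})$ and can be absorbed.
\end{proof}

\section{A Priori Estimates for the System (S)}

\subsection{The Energy Identity}
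For smooth solutions, testing the first equation with $-H$ and the second with $u$ gives
\begin{equation}\label{split}
\frac{d}{dt}\mathcal F(Q)+\Gamma\|H\|_2^2=-(\Theta,\nabla u),\qquad \frac12\frac d{dt}\|u\|_2^2+\nu\|\nabla u\|_2^2=(\Theta,\nabla u).
\end{equation}
Accordingly, with $\mathcal D:=\nu\|\nabla u\|_2^2+\Gamma\|H\|_2^2$, we require of a suitable weak solution that
\begin{equation}\label{gei}
\mathcal E(Q(t),u(t))+\int_0^t\mathcal D\le\mathcal E(Q_0,u_0)\qquad\text{for almost every }t>0.
\end{equation}
The functional $\mathcal F$ is bounded below, so $\mathcal D\in L^1(0,\infty)$.

If $Q\in H^2$ and $\psi'(Q)\in L^2$, then $(\Delta Q,\psi'(Q))\le0$. This follows from monotonicity of $\psi'$ on approximating $\Delta Q$ by second differences. Using (P3) and the inequality $\|\nabla Q\|_4^2\le C\|Q\|_\infty\|\nabla^2Q\|_2$, we obtain
\begin{equation}\label{Hbound}
\|\nabla^2Q\|_2+\|e^{w(Q)}\|_2+\|\Theta\|_2\le C(1+\|H\|_2).
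\end{equation}

\subsection{A Strongly Parabolic Form of (S)}
Put $V_i:=\sqrt L\,\partial_iQ$ and $U:=(u,V)$. Differentiating the first equation of (S), we find
\begin{equation}\label{Usys}
\partial_tU-\dv\big(a(Q)\nabla U\big)+(\nabla p,0)=\dv\big(b(U)+h(Q)\big),\qquad\dv u=0 .
\end{equation}
With the $u$-component listed first, and $j$ the index on which the divergence acts in the $V_i$-component, the fluxes are
\begin{align*}
a(Q)\nabla U&=\big(\nu\nabla u-\sqrt L\,\Sop(Q)^*\partial_kV_k,\ \ \Gamma L\,\partial_jV_i+\delta_{ij}\sqrt L\,\Sop(Q)\nabla u\big),\\
b(U)&=\big(-u\otimes u-V\odot V,\ \ -\delta_{ij}u_kV_k\big),\\
h(Q)&=\big(-\Sop(Q)^*g(Q),\ \ \delta_{ij}\Gamma\sqrt L\,g(Q)\big).
\end{align*}
The coefficient $a$ is polynomial in $Q$, the map $b$ is quadratic, and $|g|\le C|h|\le Ce^w$. The usual cancellation between $\Sop$ and $\Sop^*$ takes the form
\begin{equation}\label{coerc}
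a(Q)\nabla U:\nabla U=\nu|\nabla u|^2+\Gamma L|\nabla V|^2 ,
\end{equation}
which holds for arbitrary $Q$ and $U$. The pressure is determined by
\begin{equation}\label{press}
\Delta p=\dv\dv F,\qquad F:=\text{the $u$-component of }a(Q)\nabla U+b(U)+h(Q).
\end{equation}

Test \eqref{Usys} with $\phi U$, and use $\partial_iV_j=\partial_jV_i$ in the cubic terms. For smooth solutions this gives equality in
\begin{multline}\label{lei}
\iint\big(\nu|\nabla u|^2+\Gamma L|\nabla V|^2\big)\phi\le\iint\Big(\tfrac12|U|^2\partial_t\phi-a(Q)\nabla U:(U\otimes\nabla\phi)-h(Q):\nabla(\phi U)\\
+\big(\tfrac12|U|^2+p\big)u\cdot\nabla\phi+(V\odot V):(u\otimes\nabla\phi)\Big).
\end{multline}
A suitable weak solution must satisfy \eqref{lei} for all non-negative $\phi\in C_c^\infty(\T^d\times(0,\infty))$.

By \eqref{gei}, \eqref{Hbound} and \eqref{press}, such a solution satisfies, on every time interval of length at most 2,
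\begin{equation}\label{unif}
\|U\|_{L^\infty_tL^2_x}+\|\nabla U\|_{L^2_tL^2_x}+\|e^w\|_{L^2_tL^2_x}+\|p\|_{L^2_tL^{3/2}_x}\le C,
\end{equation}
where $C$ depends on the solution only through $\mathcal E(Q_0,u_0)$.

\subsection{A Parabolic Inequality for $w(Q)$}
\begin{prop}\label{ineq}
For every admissible pair, $w=w(Q)$ satisfies $e^w\in L^2_tL^2_x$ and, in distributions,
\begin{equation}\label{wineq}
\partial_tw+\dv(uw)-\Gamma L\Delta w+c_0e^{2w}\le C_0+4|\xi||D| .
\end{equation}
For smooth $\Qs$-valued solutions of the first equation of \textup{(S)} the inequality holds pointwise.
\end{prop}
\begin{proof}
The integrability follows from (P3). Let $w_n$ be the Moreau-Yosida regularisations of $w$. They are convex with Lipschitz gradient, and on $\Qs$ they satisfy $w_n\uparrow w$, $w_n'\to w'$ and $|w_n'|\le|w'|$; see \cite[Chapter II]{Br}. By convexity $\Delta(w_n(Q))\ge w_n'(Q):\Delta Q$, so the chain rule gives
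\[
\partial_tw_n(Q)+\dv(u\,w_n(Q))-\Gamma L\Delta(w_n(Q))\le w_n'(Q):\big(\Sop(Q)\nabla u+\Gamma g(Q)\big).
\]
The functions $w'(Q)$, $\nabla u$ and $g(Q)$ lie in $L^2_tL^2_x$, so we may let $n\to\infty$ by dominated convergence. Lemma \ref{alg} then gives \eqref{wineq}. In the smooth case the same computation applies directly to $w$.
\end{proof}

\section{Existence and Strict Physicality of Weak Solutions}
Stages I and II prove part (1) of Theorem \ref{A}, and Stage III proves part (2).

\subsection*{Stage I: Mollified Velocity Field}
Following \textsc{Leray} \cite{Le}, let $J$ be convolution in space with a smooth, even, non-negative mollifier at scale $\eps$. We leave the potential unchanged and solve
\begin{equation}\label{approx}
\begin{aligned}
&\partial_tQ+(v\cdot\nabla)Q=\Sop(Q)\nabla v+\Gamma H,\qquad v:=Ju,\\
&\partial_tu+(v\cdot\nabla)u+\nabla p=\nu\Delta u-J\dv\Theta,\qquad\dv u=0,
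\end{aligned}
\end{equation}
with data $((1-\eps)JQ_0,Ju_0)$. These data are smooth and strictly physical. By Jensen's inequality their energy is at most $\mathcal E(Q_0,u_0)+o(1)$.

After projection onto divergence-free fields, \eqref{approx} is a semilinear heat system. For $j\ge3$, its nonlinearity is a smooth map into $H^{j-1}$ on the open set of pairs in $H^j$ for which $Q$ takes values in $\Qs$. It therefore has a local smooth solution.

Both identities in \eqref{split} hold with $(\Theta,\nabla v)$ on the right, so \eqref{gei} holds with equality. In particular all spatial derivatives of $v$ are bounded, for fixed $\eps$. Proposition \ref{ineq}, with $v$ as the velocity, and the maximum principle give
\[
\max w(\cdot,t)\le\max w(\cdot,0)+\int_0^t\big(C_0+4|\xi|\|\nabla v\|_\infty\big).
\]
Thus $Q$ stays in a compact subset of $\Qs$ on bounded time intervals. Parabolic regularity bounds all derivatives of $Q$, and then those of $u$. The solution $(Q_\eps,u_\eps)$ is therefore global.

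\subsection*{Stage II: Passing to the Limit $\eps\to0$}
The bounds \eqref{unif} hold uniformly in $\eps$. On bounded time intervals, $\Theta_\eps$ is bounded in $L^2_tL^2_x$ and $U_\eps$ in $L^{10/3}_{t,x}$. Also $\partial_tQ_\eps$ is bounded in $L^2_tL^{3/2}_x$ and $\partial_tu_\eps$ in $L^2_tW^{-1,3/2}_x$. By the Aubin-Lions lemma, along a subsequence,
\[
Q_\eps\to Q\ \text{ in }C_tL^2_x\text{ and a.e.},\qquad u_\eps\to u\ \text{ in }C_tH^{-1}_x,\qquad (U_\eps,v_\eps)\to(U,u)\ \text{ in }L^3_{t,x}.
\]
Moreover $\nabla U_\eps$, $\nabla v_\eps$ and $p_\eps$ converge weakly. Fatou's lemma gives $e^{w(Q)}\in L^2_tL^2_x$, so $Q\in\Qs$ almost everywhere. Hence $\psi'(Q_\eps)\to\psi'(Q)$ almost everywhere and weakly in $L^2_tL^2_x$. It follows that $(Q,u)$ is a weak solution with the right data. Lower semicontinuity gives \eqref{gei}.

For \eqref{lei} we need strong convergence of $h(Q_\eps)$. Multiply \eqref{wineq} for $w_\eps:=w(Q_\eps)$ by $\chi(t)w_\eps$, where $0\le\chi\in C_c^\infty(0,\infty)$. This gives
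\[
c_0\iint\chi\,w_\eps e^{2w_\eps}\le\iint\Big(\tfrac12|\chi'|w_\eps^2+\chi w_\eps\big(C_0+4|\xi||\nabla v_\eps|\big)\Big)\le C_\chi .
\]
So $|h(Q_\eps)|^2$ is locally equi-integrable, and $h(Q_\eps)\to h(Q)$ in $L^2_{\rm loc}(\T^d\times(0,\infty))$.

Now test the equations for $u_\eps$ and $V_\eps$ with $\phi u_\eps$ and $\phi V_\eps$. The stress contributes $\iint\Theta_\eps:\nabla J(\phi u_\eps)$. This equals $\iint\Theta_\eps:\nabla(\phi v_\eps)+O(\eps)$, because
\[
\|\nabla(J(\phi u)-\phi Ju)\|_2\le C_\phi\,\eps\|u\|_{H^1}.
\]
The cancellations behind \eqref{lei} therefore persist. Up to $O(\eps)$ we obtain equality in \eqref{lei}, with $u_\eps$ replaced by $v_\eps$ in the transport and coupling terms on the right. Each term on the right contains at most one weakly convergent factor, and converges. The left side is lower semicontinuous. Hence the solution is suitable.

\subsection*{Stage III: Strict Physicality}
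Let $(Q,u)$ be any admissible pair. Fix $t$ and $s$ for which the exponent in \eqref{main} is finite, and fix a smooth probability density $\rho_0$. Choose smooth divergence-free fields $u_\eps\to u$ in $L^3_{t,x}$. On $[t-s,t]$ solve the backward problem
\[
\partial_{t'}\rho+u_\eps\cdot\nabla\rho+\Gamma L\Delta\rho=0,\qquad\rho(t)=\rho_0 .
\]
Each $\rho(t')$ is a probability density, and $\frac d{dt'}\|\rho\|_2^2=2\Gamma L\|\nabla\rho\|_2^2$. The inequality of \textsc{Nash} \cite{Na} gives $\|\rho\|_2^{2+4/d}\le C(1+\|\nabla\rho\|_2^2)$. Therefore, independently of $u_\eps$,
\[
\|\rho(t')\|_2\le C(t-t')^{-d/4},\qquad\|\nabla\rho\|_{L^2_tL^2_x}\le C\|\rho_0\|_2 .
\]

Put $y(t'):=\int w\rho\,dx$. Testing \eqref{wineq} with $\rho$ and using Jensen's inequality gives, in distributions,
\[
y'+c_0e^{2y}\le k:=C_0+C|\xi|(t-t')^{-d/4}\|D\|_2+\int w\,|u-u_\eps||\nabla\rho|\,dx .
\]
The time integral of the last term is at most $\|w\|_{L^6_{t,x}}\|u-u_\eps\|_{L^3_{t,x}}\|\nabla\rho\|_{L^2_{t,x}}$, which tends to zero with $\eps$.

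The function $z(t'):=y(t')-\int_{t-s}^{t'}k$ satisfies $z'\le-c_0e^{2z}$. It thus has a non-increasing representative, and $(e^{-2z})'\ge2c_0$ almost everywhere. Hence $z(t-)\le-\frac12\log(2c_0s)$. Since $Q\in C_tL^2_x$ and $w$ is non-negative and lower semicontinuous, Fatou's lemma gives
\[
\int w(Q(x,t))\rho_0(x)\,dx\le-\tfrac12\log(2c_0s)+\int_{t-s}^tk .
\]
Letting $\eps\to0$ and taking the supremum over $\rho_0$ proves \eqref{main}.

Let $\mathcal M\in L^2(0,T)$ be the Hardy-Littlewood maximal function of $\|D(\cdot)\|_2$. The integral in \eqref{main} is at most $Cs^{1-d/4}\mathcal M(t)$. The choice $s=\min\{1,t,\mathcal M(t)^{-4/(4-d)}\}$ gives
\[
1/\delta(t)\le C\big(1+t^{-1/2}+\mathcal M(t)^{2/(4-d)}\big),
\]
with $C$ now depending also on $\xi$. So $1/\delta\in L^{4-d}(t_0,T)$.

Finally let $(d-2)/2<\beta<1$. By the Vitali covering lemma, $\int_{t-s}^t\|D\|_2^2=O(s^\beta)$ as $s\to0$ for $\mathcal H^\beta$-almost every $t$. At such a time, a dyadic decomposition and the Cauchy-Schwarz inequality show that the integral in \eqref{main} converges. This completes the proof of Theorem \ref{A}. \qed

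\section{Higher Regularity of Weak Solutions}
In this section $(Q,u)$ is a suitable weak solution, and constants may depend on $\mathcal E(Q_0,u_0)$. The overall scheme is that of \cite{CKN,Li,DHW}. Two difficulties are new. No bound on $\psi'(Q)$ is available in advance, and the pressure contains a term linear in $\nabla^2Q$. The absorption in \eqref{wineq} deals with the first, and a comparison with a constant-coefficient system deals with the second.

\subsection{Scale-invariant Quantities}
Let $\varrho((x,t),(x',t')):=\max\{|x-x'|,|t-t'|^{1/2}\}$. Let $P_r(z)$ be the $\varrho$-ball with centre $z$, and $P_r:=P_r(0)$. We only use balls that lie in $\{t>0\}$, with $r\le1$ small compared with the period of the torus. For $z_0=(x_0,t_0)$ define on $P_1$
\[
(Q^r,w^r,U^r,p^r,h^r)(x,t):=(Q,\,w,\,rU,\,r^2p,\,r^2h(Q))(x_0+rx,\,t_0+r^2t).
\]
These satisfy \eqref{Usys}, \eqref{press} and \eqref{lei}, with $h^r$ in place of $h(Q)$. With all norms taken over $P_1$, put
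\begin{gather*}
E(r):=\|\nabla U^r\|_{L^2},\qquad Y(r):=E(r)+\|U^r\|_{L^\infty_tL^2_x},\qquad y(r):=\|U^r\|_{L^2},\\
N(r):=\|p^r\|_{L^2_tL^{3/2}_x},\qquad k(r):=\|h^r\|_{L^2},\qquad W(r):=Y(r)+N(r).
\end{gather*}
We write $E(z_0,r)$, and so on, when the centre matters. Thus $E(z_0,r)^2=r^{2-d}\iint_{P_r(z_0)}|\nabla U|^2$. Each of these quantities $X$ satisfies $X(r')\le C_\vartheta X(r)$ for $\vartheta r\le r'\le r$.

The first lemma says that the singular potential is subcritical.

\begin{lem}\label{small}
We have $\|w^r\|_{L^2(P_1)}\le Cr^{-1/4}$ and $k(r/2)\le Cr^{7/8}(1+Y(r))$.
\end{lem}
\begin{proof}
By \eqref{unif}, $\|w\|_{L^{20}(P_r(z_0))}\le C$. Hence $\|w^r\|_{L^2(P_1)}\le Cr^{-(d+2)/20}\le Cr^{-1/4}$. Testing the rescaled form of \eqref{wineq} with a cut-off function gives
\[
r^2\iint_{P_{1/2}}e^{2w^r}\le C\iint_{P_1}\big(1+w^r+w^r|u^r|+|\nabla u^r|\big)\le Cr^{-1/4}(1+Y(r)).
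\]
Since $|h^r|\le Cr^2e^{w^r}$, we get $k(r/2)^2\le Cr^{7/4}(1+Y(r))$.
\end{proof}

\subsection{An Estimate for the Frozen System}
Let $\Pi$ act as the Leray projection on the $u$-component and as the identity on the $V$-component.

\begin{lem}\label{lin}
Let $\bar a=a(\bar Q)$ for a constant $\bar Q\in\overline\Qs$. Suppose that $U=(u,V)\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p,G\in L^1$ satisfy
\[
\partial_tU-\dv(\bar a\nabla U)+(\nabla p,0)=\dv G,\qquad\dv u=0\qquad\text{in }P_1 .
\]
Then at every parabolic Lebesgue point $z\in P_{1/2}$ of $U$,
\[
|U(z)|\le C\big(\|U\|_{L^\infty_tL^2_x}+\|\nabla U\|_{L^2}+\|p\|_{L^1}\big)+C\iint_{P_1}\frac{|G(z')|}{\varrho(z,z')^{d+1}}\,dz' .
\]
\end{lem}
\begin{proof}
We work on $\R^d$. Let $\mathcal A(\zeta)$ be the symbol of $-\dv\bar a\nabla$, and let $\widehat T(t,\zeta):=\exp(-t\,\Pi\mathcal A\Pi)\Pi$. By \eqref{coerc} and homogeneity, $|\partial_\zeta^\alpha\widehat T|\le C_\alpha|\zeta|^{-|\alpha|}e^{-ct|\zeta|^2}$. Let $\mu(\zeta)$ be smooth away from $0$ and homogeneous of degree $j\in\{0,1\}$. The part of the kernel of $\widehat T\mu$ at frequency $2^l$ is bounded by
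\[
C2^{l(d+j)}e^{-ct4^l}(1+2^l|x|)^{-d-2}.
\]
Summing over $l$, the whole kernel is bounded by $C(|x|+\sqrt t)^{-d-j}$.

Take $\eta=\eta_1(x)\eta_2(t)\in C_c^\infty(P_1)$ with $\eta=1$ on $P_{3/4}$. Write $\eta U=Z+Z_1$, where $Z=\Pi(\eta U)$ and $Z_1=(\nabla\Delta^{-1}(u\cdot\nabla\eta),0)$. Then
\begin{equation}\label{loc}
\partial_tZ-\Pi\dv(\bar a\nabla Z)=\Pi\big(\dv(\eta G)+R_0+\dv R_1+\dv(\bar a\nabla Z_1)\big),
\end{equation}
where
\[
R_0=U\partial_t\eta-(\bar a\nabla U+G)\nabla\eta+(p\nabla\eta,0),\qquad R_1=-\bar a(U\otimes\nabla\eta).
\]
The last term of \eqref{loc} is a multiplier of degree 1 applied to $u\cdot\nabla\eta$. The functions $R_0$, $R_1$ and $u\cdot\nabla\eta$ are supported at $\varrho$-distance at least $1/4$ from $P_{1/2}$. Also $|Z_1(x,t)|\le C\|u(t)\|_{L^1(B_1)}$ for $|x|<1/2$.

Duhamel's formula and the kernel bounds now give the estimate almost everywhere. It extends to every Lebesgue point by averaging, because the mean of $\varrho(\cdot,z')^{-d-1}$ over any $P_r(z)$ is at most $C\varrho(z,z')^{-d-1}$.
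\end{proof}

\subsection{Decay of the Local Energy}
\begin{lem}\label{three}
There is a constant $\bar Q\in\overline\Qs$, depending on the ball, with
\begin{equation}\label{osc}
\|Q^r-\bar Q\|_{L^6(P_1)}\le C(Y(r)+k(r)).
\end{equation}
If $E(r)\le1$, then for all $\eps>0$ and $0<\vartheta\le1/2$,
\begin{align}
Y(r/2)&\le\eps W(r)+C_\eps\big(y(r)+k(r)\big),\label{a}\\
N(\vartheta r)&\le C\vartheta N(r)+C_\vartheta\big(Y(r)+k(r)\big),\label{b}\\
y(\vartheta r)&\le C\vartheta W(r)+C_\vartheta\big(E(r)Y(r)+k(r)\big).\label{c}
\end{align}
\end{lem}
\begin{proof}
We work with the rescaled functions on $P_1$ and omit $r$. Let $q(t)$ be the mean of $Q(\cdot,t)$ against a fixed smooth probability density compactly supported in $B_1$. The Sobolev-Poincar\'e inequality gives $\|Q(t)-q(t)\|_{L^6(B_1)}\le CY$. Writing $(u\cdot\nabla)Q=\partial_j(u_jQ)$ in the $Q$-equation gives
\[
|q'(t)|\le C\int_{B_1}\big(|U|+|\nabla U|+|h|\big)\,dx .
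\]
So \eqref{osc} holds with $\bar Q=q(0)$.

Let $\bar U(t)$ be the mean of $U(\cdot,t)$ over $B_1$. For any fixed quadratic map $\beta$,
\begin{equation}\label{quad}
\|\beta(U)-\beta(\bar U)\|_{L^2_tL^{3/2}_x}\le C\|U\|_{L^\infty_tL^2_x}\|U-\bar U\|_{L^2_tL^6_x}\le CEY .
\end{equation}
Interpolation, together with $|Q|\le1$, also gives
\[
\|u\|_{L^2_tL^3_x}\le C(yY)^{1/2},\qquad\|V\|_{L^4(P_1)}^2\le CY .
\]

\emph{Proof of \eqref{a}.} In \eqref{lei} take a cut-off which equals 1 on $P_{1/2}$, multiplied by an approximation of the indicator function of $\{t<t_1\}$. Since $\dv u=0$, we may replace $|u|^2$ by $|u|^2-|\bar u|^2$ in the term $|u|^2u\cdot\nabla\phi$. The supremum over $t_1$ gives
\begin{align*}
Y(r/2)^2&\le C\big(y^2+Ey+kY+(N+EY)(yY)^{1/2}+Yy\big)\\
&\le CW\big((yW)^{1/2}+k\big).
\end{align*}
Young's inequality yields \eqref{a}.

\emph{Proof of \eqref{b}.} Subtract the $u$-component of $b(\bar U)$ from $F$ in \eqref{press}. By \eqref{quad}, the result has norm at most $C(Y+k)$ in $L^2_tL^{3/2}_x$. By the Calder\'on-Zygmund inequality, $p=p_1+p_2$, where $\|p_1\|_{L^2_tL^{3/2}_x}\le C(Y+k)$ and $p_2(\cdot,t)$ is harmonic in $B_1$. Now use
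\[
N(\vartheta r)=\vartheta^{1-2d/3}\|p\|_{L^2_tL^{3/2}_x(P_\vartheta)},\qquad\|p_2\|_{L^{3/2}(B_\vartheta)}\le C\vartheta^{2d/3}\|p_2\|_{L^{3/2}(B_1)} .
\]

\emph{Proof of \eqref{c}.} Apply Lemma \ref{lin} with
\[
G=(a(Q)-a(\bar Q))\nabla U+b(U)-b(\bar U)+h .
\]
By \eqref{osc} and \eqref{quad}, $\|G\|_{L^{3/2}(P_1)}\le C(EY+k)$. Since $d\le3$, the kernel $\varrho^{-d-1}$ lies in $L^{6/5}_{\rm loc}$. By Young's convolution inequality, $|U|$ is bounded on $P_{1/2}$ by $CW$ plus a function of $L^2$ norm at most $C(EY+k)$. As $y(\vartheta r)=\vartheta^{-d/2}\|U\|_{L^2(P_\vartheta)}$, we obtain \eqref{c}.
\end{proof}

\begin{lem}\label{decay}
There are $\gamma,\eps_*,r_*\in(0,1)$ such that, if $r\le r_*$ and $E(r)\le\eps_*$, then
\[
W(\gamma r)\le\gamma^{3/4}W(r)+Cr^{7/8}.
\]
\end{lem}
\begin{proof}
Fix $\vartheta\le1/2$ so that $C\vartheta\le\frac12\vartheta^{7/8}$ in \eqref{b}. Then fix $\lambda\in(0,1]$ with $\lambda C_\vartheta\le\frac12\vartheta^{7/8}$, and put $\widetilde W:=Y+\lambda N$, which is comparable to $W$. Taking $\eps$ small in \eqref{a} and adding $\lambda$ times \eqref{b}, we find
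\[
\widetilde W(\vartheta r)\le\vartheta^{7/8}\widetilde W(r)+C\big(y(r)+k(r)\big)\qquad\text{whenever }E(r)\le1 .
\]
Let $n\ge1$. If $E(r)$ is small enough in terms of $n$, this applies at all the radii $\vartheta^jr$ with $j<n$. By \eqref{c},
\[
y(\vartheta^jr)+k(\vartheta^jr)\le C\vartheta^jW(r)+C_n\big(E(r)W(r)+k(r)\big).
\]
Since $\sum_{j<n}\vartheta^{7(n-1-j)/8}\vartheta^j\le C\vartheta^{7n/8}$, iteration gives
\[
W(\vartheta^nr)\le C\vartheta^{7n/8}W(r)+C_n\big(E(r)W(r)+k(r)\big),
\]
with $C$ independent of $n$. Replace $r$ by $r/2$, put $\gamma=\vartheta^n/2$ and use Lemma \ref{small}:
\[
W(\gamma r)\le\big(C\gamma^{7/8}+C_nE(r)+C_nr^{7/8}\big)W(r)+C_nr^{7/8}.
\]
Choose $n$ with $C\gamma^{7/8}\le\frac12\gamma^{3/4}$, and then choose $\eps_*$ and $r_*$ small.
\end{proof}

\subsection{A Criterion for Regularity}
\begin{prop}\label{crit}
There is $\eps_0>0$ with the following property. For each $r_0\le r_*$ there are $r_1\in(0,r_0/4)$ and $C_1<\infty$ such that, if $t_0>4r_0^2$ and
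\[
E(z_0,r)\le\eps_0\qquad\text{for all }r\in[r_1,2r_0],
\]
then $z_0=(x_0,t_0)$ is regular and $w\le C_1$ on $P_{r_1/4}(z_0)$. The numbers $r_1$ and $C_1$ do not depend on $z_0$.
\end{prop}
\begin{proof}
Constants in this proof may depend on $r_0$, but not on $z_0$.

\emph{Step 1: decay.} By \eqref{unif}, $W(z,r_0)\le C$ for every centre $z$. If $E(z,\gamma^ir_0)\le\eps_*$ for all $i<j$, then Lemma \ref{decay} gives $W(z,\gamma^jr_0)\le C_2\gamma^{3j/4}$, with $C_2$ independent of $j$. Choose $j_1$ with $C_2\gamma^{3j_1/4}\le\eps_*$ and $\gamma^{j_1}<1/4$, and put $r_1=\gamma^{j_1}r_0$.

For $z\in P_{r_1}(z_0)$ and $r_1\le r\le r_0$ we have $E(z,r)\le2E(z_0,2r)\le\eps_*$, on taking $\eps_0=\eps_*/2$. At the radii $\gamma^jr_0\le r_1$ the condition $E\le\eps_*$ propagates by induction, because $E\le W$. Together with Lemma \ref{small} this gives
\begin{equation}\label{morrey}
W(z,r)+k(z,r)\le Cr^{3/4}\qquad\text{for }z\in P_{r_1}(z_0),\quad r\le r_0/2 .
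\end{equation}

\emph{Step 2: $w$ is bounded.} Let $0\le\eta\in C_c^\infty(P_{r_1}(z_0))$ equal 1 on $P_{r_1/2}(z_0)$. By \eqref{wineq},
\begin{multline*}
(\partial_t-\Gamma L\Delta)(\eta w)\le\eta(C_0+4|\xi||D|)-\dv(\eta uw)\\
+w(\partial_t\eta+u\cdot\nabla\eta+\Gamma L\Delta\eta)-2\Gamma L\dv(w\nabla\eta).
\end{multline*}
Convolving with the heat kernel gives, for almost every $z\in P_{r_1/4}(z_0)$,
\[
w(z)\le C+C\iint_{P_{r_1}(z_0)}\Big(\frac{|\nabla u|}{\varrho(z,\cdot)^d}+\frac{|u|\,w}{\varrho(z,\cdot)^{d+1}}\Big).
\]
By \eqref{morrey} and Lemma \ref{small},
\[
\iint_{P_r(z)}|\nabla u|\le Cr^{d+3/4},\qquad\iint_{P_r(z)}|u|\,w\le Cr^{d+1+1/2}.
\]
Summing over dyadic shells gives $w\le C_1$. In particular $h(Q)$ is bounded on $P_{r_1/4}(z_0)$.

\emph{Step 3: $U$ is bounded.} By \eqref{osc}, \eqref{morrey} and Campanato's criterion, $Q$ is $3/4$-H\"older continuous with respect to $\varrho$ on $P_{r_1/2}(z_0)$. Let $z\in P_{r_1/8}(z_0)$ be a Lebesgue point of $U$. Apply the rescaled form of Lemma \ref{lin} on $P_{r_1/4}(z_0)$, with $\bar Q=Q(z)$ and
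\[
G=(a(Q)-a(Q(z)))\nabla U+b(U)+h(Q).
\]
By \eqref{morrey}, the integral of $|G|$ over $P_r(z)\cap P_{r_1/4}(z_0)$ is at most $Cr^{d+3/2}$. A dyadic summation gives $|U(z)|\le C$.

\emph{Step 4: higher derivatives.} All spaces are now local in $P_{r_1/8}(z_0)$. We show by induction that $U\in L^\infty_tH^{j-1}_x\cap L^2_tH^j_x$ for every $j\ge1$. The case $j=1$ is known.

Assume the claim for $j$. Since $\nabla Q$ is bounded and $Q$ stays in a compact subset of $\Qs$, the Moser estimates show that $\nabla(a(Q))$, $b(U)$ and $h(Q)$ belong to $L^\infty\cap L^2_tH^j_x$. For $|\alpha|\le j$, the commutator $[\partial^\alpha,a(Q)]\nabla U$ is a sum of terms $\partial^\beta\nabla(a(Q))\,\partial^{\beta'}U$ with $|\beta|+|\beta'|=|\alpha|$. These lie in $L^2_tL^2_x$ by the Gagliardo-Nirenberg inequality. Hence $F\in L^2_tH^{j-1}_x$, and \eqref{press} gives $p\in L^2_tH^{j-1}_x$.

For $|\alpha|=j$, the functions $U'=\partial^\alpha U$ and $p'=\partial^\alpha p$ thus satisfy
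\[
\partial_tU'-\dv(a(Q)\nabla U')+(\nabla p',0)=\dv G',\qquad U',G'\in L^2_tL^2_x,\quad p'\in L^2_tH^{-1}_x .
\]
Localise as in \eqref{loc}, now on the torus, writing $\eta U'=Z+Z_1$. Let $\tilde a=a(\tilde\eta Q)$, where $\tilde\eta$ is a cut-off equal to 1 near the support of $\eta$. Then $\tilde a$ is coercive and uniformly Lipschitz in $x$. Since $Z_1$ gains one derivative over $u'$, the induction hypothesis gives $Z_1\in L^\infty_tL^2_x\cap L^2_tH^1_x$. Therefore
\[
\partial_tZ-\Pi\dv(\tilde a\nabla Z)\in L^2_tH^{-1}_x,\qquad Z\in L^2_tL^2_x .
\]
Apply the mollifier $J$ and test with $JZ$. Friedrichs' lemma gives $\|[J,\tilde a]\nabla Z\|_2\le C\|Z\|_2$. By \eqref{coerc}, $JZ$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$ uniformly in the mollification scale. This proves the claim for $j+1$.

Finally, \eqref{Usys} gives $\partial_tU\in L^2_tH^j_x$ for all $j$, so all spatial derivatives of $U$ are continuous.
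\end{proof}

\subsection{Proof of Theorem \ref{B}}
When $d=2$, every weak solution is suitable. Indeed $U\in L^4_{t,x}$, so $p$ and $\partial_tQ$ lie in $L^2_tL^2_x$, and $\partial_tU\in L^2_tH^{-1}_x$. The computations leading to \eqref{split} and \eqref{lei} are then legitimate. The chain rule for $\psi(Q)$ is justified by Moreau-Yosida regularisation, as in Proposition \ref{ineq}.

In either dimension, \eqref{Hbound} gives
\[
E(z_0,r)^2\le Cr^{2-d}\Big(r^2+\int_{t_0-r^2}^{t_0+r^2}\mathcal D\Big),\qquad\mathcal D\in L^1(0,\infty).
\]
If $d=2$, the right side tends to zero with $r$, uniformly in $z_0$. For any $t_1>0$, Proposition \ref{crit} therefore applies with a single $r_0$ at all points with $t_0\ge t_1$. So $\Sigma$ is empty and $w$ is bounded on $\T^2\times[t_1,\infty)$.

If $d=3$, Proposition \ref{crit} shows that every $z_0\in\Sigma$ satisfies
\[
\limsup_{r\to0}\frac1r\iint_{P_r(z_0)}|\nabla U|^2\ge\eps_0^2 .
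\]
Since $|\nabla U|^2$ is locally integrable, the covering argument of \cite[Section 6]{CKN} shows that $\Sigma$ has zero one-dimensional parabolic Hausdorff measure. It follows that $\mathcal H^{1/2}(\mathcal T)=0$. The set $\mathcal T$ is closed in $(0,\infty)$ because $\T^3$ is compact.

Next fix $r_0\le r_*$ with $2Cr_0\le\eps_0^2/2$, which determines $r_1$. Choose $T_*>4$ with $Cr_1^{-1}\int_{T_*-4}^\infty\mathcal D\le\eps_0^2/2$. Then Proposition \ref{crit} applies at every point with $t_0\ge T_*$. Hence $\mathcal T$ is bounded, and $w\le C_1$ for $t\ge T_*$.

On a time interval free of singular points, $Q$ and $u$ are continuous with values in every $H^j(\T^d)$. Smoothness in time then follows from (S) and \eqref{press}. \qed

\section{Loss of Strict Physicality under Forcing in Dimension 3}
We prove Theorem \ref{C} by prescribing the velocity and reading off the force. The building block is a short burst of strain. It acts with opposite signs at two nearby sites, so that it is effective whatever the prior state of $Q$.

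\begin{lem}\label{burst}
Let $d=3$, $\xi\ne0$ and $\eps>0$. There are $\mathsf A\in C_c^\infty(P_1;\R^3)$, numbers $\ell,r_\eps\in(0,1)$ and two balls in $B_1$ with the following property. Let $r\le r_\eps$, and let $Q$ be a smooth $\Qs$-valued solution of the first equation of \textup{(S)} in $P_r(z_0)$, with $u^r=\curl\mathsf A$. Then on one of the two balls, $m(Q^r(\cdot,t))\le\eps$ for all $t\in[\ell^2/2,\ell^2]$.
\end{lem}
\begin{proof}
We work with the rescaled functions. Whatever $\mathsf A$ is, \eqref{wineq} gives
\[
\partial_tw+u\cdot\nabla w-\Gamma L\Delta w+c_0r^2e^{2w}\le C_{\mathsf A}.
\]
Take a cut-off $0\le\eta\le1$, compactly supported in $P_1$ and equal to 1 on $P_{3/4}$. At a maximum point of $\eta e^w$, the space-time gradient of $w$ is that of $-\log\eta$, and $\Delta w\le-\Delta\log\eta$. Hence $r^2\eta^2e^{2w}\le C_{\mathsf A}$. So $|\Gamma r^2g(Q)|\le C_{\mathsf A}r\le1$ on $P_{3/4}$, provided $r_\eps$ is chosen small after $\mathsf A$.

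Let $q:=M_{11}\in(0,1)$, and note that $m\le\min\{q,1-q\}$. The field $\mathsf A$ will vanish for $t\le0$. In $P_{3/4}\cap\{t\le0\}$, the function $q$ then solves a heat equation with source bounded by 1. Thus $\nabla q(\cdot,0)$ is bounded on $B_{1/2}$ independently of $\mathsf A$. We can therefore fix $\sigma\le1/8$, independent of $\mathsf A$, such that the oscillation of $q(\cdot,0)$ on $B_{4\sigma}$ is at most $1/3$. At time 0, either $q\le2/3$ throughout $B_{4\sigma}$, or $1-q\le2/3$ throughout $B_{4\sigma}$.

Let $x_\pm=(\pm2\sigma,0,0)$. Choose $\mathsf A_0\in C_c^\infty(B_1;\R^3)$ with
\[
\curl\mathsf A_0=\pm\xi^{-1}\diag(-2,1,1)(x-x_\pm)\qquad\text{on }B_\sigma(x_\pm).
\]
Set $\mathsf A=\alpha(t)\mathsf A_0(x)$, where $0\le\alpha\in C_c^\infty(0,\ell^2/2)$ and $\int\alpha=\Lambda$. The numbers $\Lambda$ and $\ell\le\sigma$ are fixed below. On $B_\sigma(x_\pm)$ we compute
\[
(\Sop(Q)\nabla u)_{11}=\mp6\alpha\,q(1-q).
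\]
Take $(\tilde q,\tilde x)=(q,x_+)$ in the first case above, and $(\tilde q,\tilde x)=(1-q,x_-)$ in the second. On $B_\sigma(\tilde x)\times[0,\ell^2]$,
\[
\partial_t\tilde q+u\cdot\nabla\tilde q-\Gamma L\Delta\tilde q+6\alpha\,\tilde q(1-\tilde q)\le1,\qquad\tilde q(\cdot,0)\le\tfrac23 .
\]

Let $\zeta'=-6\alpha\zeta(1-\zeta)$ with $\zeta(0)=2/3$. Then $\zeta\le2e^{-6\Lambda}$ for $t\ge\ell^2/2$. The difference $\tilde q-\zeta$ satisfies a linear parabolic inequality with source 1, whose zeroth-order coefficient is bounded by $6\alpha$. With $\mu=6+4/|\xi|$, the function
\[
\exp\Big(\mu\int_0^t\alpha\Big)\Big(\frac{|x-\tilde x|^2}{\sigma^2}+\Big(1+\frac{6\Gamma L}{\sigma^2}\Big)t\Big)
\]
is a supersolution, and it dominates $\tilde q-\zeta$ on the parabolic boundary. Hence
\[
\tilde q\le2e^{-6\Lambda}+Ce^{\mu\Lambda}\ell^2\qquad\text{on }B_\ell(\tilde x)\times[\ell^2/2,\ell^2].
\]
Choose $\Lambda$ large, and then $\ell$ small, to make this at most $\eps$. The two balls are $B_\ell(x_\pm)$.
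\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mathsf A_n,\ell_n,r_n$ be given by Lemma \ref{burst} with $\eps=1/n$. For each $n$, cover $\mathcal K$ by finitely many intervals of the form
\[
t_{n,j}+r_{n,j}^2\,[\ell_n^2/2,\ell_n^2],
\]
each of which meets $\mathcal K$. Since $\mathcal H^{1/2}(\mathcal K)=0$, the sum $\sum_jr_{n,j}$ can be made as small as we wish. We may therefore arrange that $r_{n,j}\le r_n$, that there are pairwise disjoint balls $B_{r_{n,j}}(x_{n,j})\subset\T^3$, that $P_{r_{n,j}}(x_{n,j},t_{n,j})\subset\T^3\times(0,T)$, and that
\[
\sum_{n,j}\big(1+\|\mathsf A_n\|_{C^2}\big)^4r_{n,j}<\infty .
\]
Define
\[
\mathsf B(x,t):=\sum_{n,j}\mathsf A_n\Big(\frac{x-x_{n,j}}{r_{n,j}},\frac{t-t_{n,j}}{r_{n,j}^2}\Big),\qquad u:=\curl\mathsf B .
\]
The summands have disjoint supports. By scaling, each contributes at most $C(1+\|\mathsf A_n\|_{C^2})^4r_{n,j}$ to
\[
\|u\|_{L^\infty_tL^2_x}^2+\|\nabla u\|_{L^2_{t,x}}^2+\|u\|_{L^4_{t,x}}^4+\|\partial_t\mathsf B\|_{L^2_{t,x}}^2 .
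\]
So this quantity is finite. The smooth fields $u_N$ obtained by summing over $n\le N$ converge to $u$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$.

Let $Q_N$ solve the first equation of (S) with velocity $u_N$ and $Q_N(0)=0$. As in Stage I, it is smooth and $\Qs$-valued on $[0,T]$. The first identity in \eqref{split}, together with \eqref{Hbound}, gives
\[
\frac d{dt}\mathcal F(Q_N)+\frac\Gamma2\|H_N\|_2^2\le C\big(1+\|\nabla u_N\|_2^2\big).
\]
As in Stage II, a subsequence converges in $C([0,T];L^2)$ to some $Q$ for which $(Q,u)$ is admissible. Take $p=0$ and
\[
f:=\curl\partial_t\mathsf B+\dv\big(u\otimes u-\nu\nabla u+\Theta\big)\in L^2(0,T;H^{-1}).
\]
Then $(Q,u)$ is a weak solution of the forced system with zero initial data.

Finally fix $t\in\mathcal K$ and $n\ge1$. By Lemma \ref{burst}, there are two balls in $\T^3$ such that, for every $N\ge n$, we have $m(Q_N(\cdot,t))\le1/n$ on one of them. Along a further subsequence it is always the same ball. Hence $m(Q(\cdot,t))\le1/n$ almost everywhere on that ball. Since $n$ is arbitrary, $\delta(t)=0$.
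\end{proof}

\end{document}
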